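\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\fm}{\mathfrak m}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Sharp incidence bounds for curves in three dimensions\\ and points with a rational coordinate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider $m$ points and $n$ constant-degree algebraic curves with $k$ degrees of freedom in $\R^3$, with at most $q$ curves on any infinitely ruled surface. Sharir and Solomon proved an incidence bound for this setting with leading term $m^{k/(3k-2)}n^{(3k-3)/(3k-2)}$. For lines it is the sharp bound of Guth and Katz, but for $k\ge3$ it is not expected to be tight.

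We find the correct bound for every $k$, under an arithmetic assumption on a single coordinate: along each curve, some nonconstant coordinate takes rational values of height at most $H$ at the given points. The other coordinates may be arbitrary real numbers. Up to a power of $\log(mH)$, the leading term becomes $m^{1/k}n^{1-1/k^2}$. The complete bound has one term for each pair $1\le j\le i\le k$, and we match it by a construction for all $m$, $n$ and $\sqrt n\le q\le n$.

The proof replaces the partition of real space by a family of $\ell$-adic polynomial partitions, one for each prime $\ell$ in a suitable range. It gains a factor from every pair among $k$ points on a curve, using different primes for different pairs.
\end{abstract}

\noindent{\bf Keywords.} Incidences, algebraic curves, polynomial partitioning, valuations, the larger sieve, infinitely ruled surfaces.

\section{Introduction}

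\subsection{The main results}

We begin with a short description of the results. Precise definitions follow in Section~\ref{sec:res}.

\paragraph{Incidences with algebraic curves: An informal preview.}
Call a curve \emph{$r$-rich} if it contains at least $r$ of $m$ given points in $\R^3$. Suppose that any $k$ points lie on $O(1)$ of our curves. Polynomial partitioning bounds the number of $r$-rich curves by $m^k/r^{3k-2}$, apart from terms of lower order in $m$ and terms that account for curves on a common surface. Graphs of polynomials over an integer grid give only about $m^k/r^{k^2}$ such curves. For $k\ge 3$ these exponents differ.

We prove that $k^2$ is the right exponent whenever one coordinate of the points is rational and of moderate height. We also determine the other terms. Put
\begin{equation}\label{eq:B}
B_k(m,n,q)=\sum_{1\le j\le i\le k}
m^{\frac{2}{i+j}}\; n^{1-\frac{2}{j(i+j)}}\; q^{\frac{2(i-j)}{ij(i+j)}} .
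\end{equation}
Theorem~\ref{th:main} bounds the number of incidences by $B_k(m,n,q)+n$, up to logarithmic factors. Theorem~\ref{th:lower} shows that this is attained whenever $\sqrt n\le q\le n$.

The arithmetic assumption is a real restriction, and we have not been able to remove it. It holds for all sets of integer points of polynomial size. It also holds for all subsets of $\{1,\ldots,H\}\times\R^2$, provided that no curve lies in a plane $x=\mathrm{const}$. The logarithmic factors are $m^{o(1)}$ as long as $\log H=m^{o(1)}$.

\subsection{Background}

\paragraph{Points and curves in the plane.}
Pach and Sharir~\cite{PS} extended the Szemer\'edi--Trotter theorem to curves with $k$ degrees of freedom, obtaining the bound $O(m^{k/(2k-1)}n^{(2k-2)/(2k-1)}+m+n)$. For algebraic curves one can do better by first cutting the curves into pseudo-segments; see Sharir and Zahl~\cite{SZ} and, for circles and parabolas, the recent work of Chan and Zheng~\cite{CZ}. Makhul and Warren~\cite{MW} work over arbitrary fields. They fix points until only two degrees of freedom remain, and then apply Lewko's version~\cite{Le} of the Szemer\'edi--Trotter theorem. For $k\ge3$, none of these bounds matches the grid constructions.

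\paragraph{Three dimensions.}
Guth and Katz~\cite{GK} proved the bound $O(m^{1/2}n^{3/4}+m^{2/3}n^{1/3}q^{1/3}+m+n)$ for $n$ lines, at most $q$ of which are coplanar. Circles were treated in~\cite{SSZ,Za}, and general curves in~\cite{SSS}. Our starting point is the following theorem, which rests on the work of Guth and Zahl~\cite{GZ}. Its terms are defined below.

\begin{theorem}[Sharir and Solomon {\cite[Theorem 1.4]{SS}}]\label{th:SS}
Let $P$ be a set of $m$ points in $\R^3$, and let $C$ consist of $n$ curves of a constructible family with $k$ degrees of freedom, at most $q$ on any infinitely ruled surface. Then
\[
I(P,C)=O\Big(m^{\frac{k}{3k-2}}n^{\frac{3k-3}{3k-2}}
+m^{\frac{k}{2k-1}}n^{\frac{k-1}{2k-1}}q^{\frac{k-1}{2k-1}}+m+n\Big).
\]
\end{theorem}

\subsection{Our results}\label{sec:res}

\paragraph{Families of curves.}
We use the setting of~\cite{SS}. Fix a family $\cC_0$ of irreducible algebraic curves of degree at most $E$. We assume that it is \emph{constructible} of constant complexity, that is, defined in the parameter space of such curves by a Boolean combination of a bounded number of equations of bounded degree. We also assume that it has $k\ge2$ \emph{degrees of freedom}, with multiplicity $\mu\ge1$: any $k$ distinct points of $\R^3$ lie on at most $\mu$ of its curves, and two of its curves share at most $\mu$ points.

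Real curves are identified with their complexifications, and surfaces are complex. An irreducible surface $V$ is \emph{infinitely ruled} if a generic point of $V$ lies on infinitely many curves of $\cC_0$ contained in $V$. Implied constants depend only on $k,\mu,E$ and the complexity of $\cC_0$.

\paragraph{Height.}
The height of a reduced fraction $a/b$ is $\max(|a|,|b|)$. Let $H\ge2$. We say that the pair $(P,C)$ has \emph{height at most $H$} if every $\gamma\in C$ carries a nonconstant function $t_\gamma=u_1/u_2$ with the following properties. The polynomials $u_1,u_2$ have degree at most $E$, and for each $p\in P\cap\gamma$ we have $u_2(p)\ne0$ and $t_\gamma(p)$ is a rational number of height at most $H$.

The main example is a coordinate function. In general $t_\gamma$ may depend on $\gamma$, and its coefficients are arbitrary. The notation $O^*(\cdot)$ hides a factor $\log^c(mH)$, where $c$ depends only on $k$.

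\begin{theorem}\label{th:main}
Let $P$ be a set of $m$ points in $\R^3$, and let $C\subset\cC_0$ be a set of $n$ curves, at most $q\ge1$ on any infinitely ruled surface. If $(P,C)$ has height at most $H$, then
\[
I(P,C)=O^*\big(B_k(m,n,q)\big)+O(n).
\]
\end{theorem}

\begin{theorem}\label{th:lower}
Let $\cC_0$ be the family of curves $t\mapsto(t,f(t),g(t))$, where $f,g$ are polynomials of degree less than $k$. For all positive integers $m,n,q$ with $\sqrt n\le q\le n$, there are a set $P$ of at most $m$ integer points, with first coordinates in $[0,m]$, and a set $C\subset\cC_0$ of at most $n$ curves, with $O(q)$ on any infinitely ruled surface, such that
\[
I(P,C)=\Omega\big(B_k(m,n,q)+n\big).
\]
\end{theorem}

\noindent{\bf Remarks. (1)} The term $i=j=k$ of~\eqref{eq:B} is $m^{1/k}n^{1-1/k^2}$, and the term $i=j=1$ is $m$. For $k=2$, the expression $B_2+n$ is the Guth--Katz bound.

\smallskip\noindent{\bf (2)} The terms with $j=1$ describe $n/q$ separate planar configurations. Those with $1<j<i$ first appear when $k=3$, and have no counterpart in Theorem~\ref{th:SS}. They describe configurations in which each point lies on many surfaces that contain about $q$ curves each.

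\paragraph{Rich curves.}
We deduce Theorem~\ref{th:main} from the following statement.

\begin{theorem}\label{th:rich}
Under the assumptions of Theorem~\ref{th:main}, for every $r\ge k$ the number of $r$-rich curves of $C$ is
\[
O^*\Bigg(\sum_{1\le j\le i\le k}\frac{q^{1-j/i}\,m^j}{r^{j(i+j)/2}}\Bigg).
\]
\end{theorem}

\paragraph{Point-circle incidences.}
For circles the leading term $m^{3/7}n^{6/7}$ of~\cite{SS} is improved as follows.

\begin{corollary}\label{co:circ}
Let $P$ be a set of $m$ points and $C$ a set of $n$ circles in $\R^3$, at most $q$ on any plane or sphere. If $(P,C)$ has height at most $H$, then
\begin{align*}
I(P,C)=O^*\big(&m^{1/3}n^{8/9}+m^{1/2}n^{3/4}+m^{2/5}n^{4/5}q^{1/15}\\
&+m^{1/2}n^{1/2}q^{1/3}+m^{2/3}n^{1/3}q^{1/3}+m+n\big).
\end{align*}
\end{corollary}

The first two terms also occur in Zahl's bound~\cite{Za}. That bound needs no arithmetic assumption, but has further terms, among them $nq^{2/3}$.

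\subsection{The main techniques}

A real polynomial partition of degree about $r$ has about $r^3$ cells, and each curve visits about $r$ of them. Counting $k$-tuples within a cell saves a factor $r^2$ for each point after the first. This gives the exponent $k+2(k-1)=3k-2$. We shall save $r^2$ for each \emph{pair} of points, which gives $k+2\binom k2=k^2$.

For this we need many partitions that group the points of a curve in different ways. We construct one for each prime $\ell$ slightly below $r$. Its cells are balanced, and along a curve they essentially follow the residue of $t_\gamma$ modulo $\ell$. Each prime accounts for about a $1/r$ fraction of the pairs on the curve. Since the height is bounded, different primes account for mostly different pairs. Up to logarithmic factors, a typical pair on a curve therefore shares a cell in \emph{some} partition. This remains true after restricting to the curves through any prescribed points, so the savings can be multiplied.

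Several ingredients have well-known relatives. The counting over primes is that of Gallagher's larger sieve~\cite{Ga}. The alternative between good distribution modulo primes and containment in a hypersurface appears in Heath-Brown's determinant method~\cite{HB}, and in the inverse sieve theorems of Helfgott and Venkatesh~\cite{HV} and Walsh~\cite{Wa}. Our partition is a non-archimedean form of Forster's isotropic position~\cite{Fo}, obtained by the lattice modifications familiar from semistable reduction~\cite{La}.

To handle curves inside the zero set of a polynomial we use Theorem~\ref{th:SS} and the following facts.

\begin{theorem}[Guth and Zahl~\cite{GZ}; see {\cite[Theorems 1.3 and 1.7(b)]{SS}}]\label{th:ruled}
\textup{(a)} An infinitely ruled surface has degree at most $100E^2$.

\noindent\textup{(b)} There are constants $c_1,\tau$ with the following property. Let $Z$ be an irreducible surface of degree $\Delta$ that is not infinitely ruled. Call a point \emph{crowded} if it lies on at least $\tau$ curves of $\cC_0$ contained in $Z$. Apart from at most $c_1\Delta^2$ \emph{exceptional} curves, every curve of $\cC_0$ in $Z$ has at most $c_1\Delta$ crowded points.
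\end{theorem}

Part (b) is stated in~\cite{SS} for $\Delta$ larger than a constant. The easy case of bounded $\Delta$ is covered in the appendix.

\section{Proofs of Theorems~\ref{th:main} and~\ref{th:rich}}\label{sec:proof}

\paragraph{Setup.}
We first prove Theorem~\ref{th:rich}. Discard the curves that are not $r$-rich, and let $N\ge1$ be the number that remain. Put $e=E^2$. By B\'ezout's theorem, $t_\gamma$ has degree at most $e$ on $\gamma$. After replacing $r$ by $\lceil r/e\rceil$, we can therefore \emph{mark} a set $A_\gamma\subset P\cap\gamma$ of exactly $r$ points at which $t_\gamma$ takes distinct values. A \emph{flag} is a pair $(\gamma,p)$ with $p\in A_\gamma$.

Put $L=L_0\log(mH)$, where $L_0$ is a sufficiently large constant. We write $x\lesssim y$ if $x\le L^cy$ for some $c$ that depends only on $k$. We always have $N\le\mu m^k$, which proves the theorem when $r\lesssim1$. Hence we may assume that $r$ exceeds any prescribed constant power of $L$.

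By Ramsey's theorem there is an integer $s=s(k)$ with the following property. For every two-coloring of the subsets of $[s]=\{1,\ldots,s\}$ of size at most $k-2$, there is a set $I\subset[s]$ of size $2k$ within which the color of such a subset depends only on its size. Put
\[
Q=r/L^{4s+1},\qquad M=L^{8s+4},
\]
and let $\cP$ be the set of primes in $(Q,2Q]$. Chebyshev's estimates give $Q/L\le|\cP|\le Q$.

\paragraph{Partitioning modulo a prime.}
Let $K$ be the field generated by the coordinates of the points of $P$. For each prime $\ell$, extend the $\ell$-adic valuation to a discrete valuation of $K$. To do so, take the Gauss extension to a maximal purely transcendental subfield, and then extend to $K$, which is finite over that subfield. Extend further to a valuation of $\CC$, not necessarily discrete.

When $\ell$ is understood, $\cO\subset\CC$ denotes the valuation ring, $\fm$ its maximal ideal, and $\FF=\cO/\fm$ its residue field, which is infinite. A nonzero vector in $\CC^\nu$ can be scaled to lie in $\cO^\nu\setminus\fm^\nu$ (here $\fm^\nu$ is a Cartesian power). It thus has a well-defined \emph{reduction} in $\mathbb P^{\nu-1}(\FF)$.

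\begin{lemma}\label{le:part}
Let $\mathcal W$ be the $K$-span of $\nu$ distinct monomials, including $1$. Give the points of $P$ nonnegative integer weights of total $W$. Then there is a nonzero $g\in\mathcal W$, and for every prime $\ell$ there is a basis $\varphi^\ell=(\varphi_1,\ldots,\varphi_\nu)$ of $\mathcal W$, with the following property. If $P$ is divided into \emph{cells} according to the reduction of $\varphi^\ell(p)$, then each cell has weight at most $W/\nu$ outside $Z(g)$.
\end{lemma}

\begin{proof}
Associate with $p$ its nonzero vector of monomial values in $K^\nu$, repeated according to the weight of $p$. Remove bases of $K^\nu$ from this multiset for as long as possible, say $h\le W/\nu$ times. The remaining vectors lie in a hyperplane, which defines $g$. All copies of a point outside $Z(g)$ belong to the union $\mathcal B$ of the removed bases.

Fix $\ell$, and let $\pi$ be a uniformizer of $K$, of valuation $1$. Let $\Lambda\subset K^\nu$ be a lattice over the valuation ring of $K$. Write $\operatorname{ord}_\Lambda x=\max\{a:x\in\pi^a\Lambda\}$, and let $\operatorname{ind}\Lambda$ be the valuation of the determinant of a basis of $\Lambda$. Consider the integer
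\[
\Phi(\Lambda)=h\operatorname{ind}\Lambda+\sum_{x\in\mathcal B}\operatorname{ord}_\Lambda x .
\]
For any basis $x_1,\ldots,x_\nu$ of $K^\nu$, the valuation of its determinant is at least $\operatorname{ind}\Lambda+\sum_a\operatorname{ord}_\Lambda x_a$. So $\Phi$ is bounded above, and we may choose $\Lambda$ to maximize it.

Take a line in $\Lambda/\pi\Lambda$, and suppose that exactly $b$ vectors of $\mathcal B$ reduce to it after being scaled to have order zero. Let $\Lambda'\subset\Lambda$ be the preimage of this line. Passing from $\Lambda$ to $\Lambda'$ raises $\operatorname{ind}$ by $\nu-1$. It preserves the orders of these $b$ vectors and lowers the other orders by $1$. Therefore
\[
0\ge\Phi(\Lambda')-\Phi(\Lambda)=h(\nu-1)-(h\nu-b)=b-h.
\]
Thus $b\le W/\nu$, and the coordinates with respect to a basis of $\Lambda$ give $\varphi^\ell$.
\end{proof}

\paragraph{Discs on a curve.}
The next lemma replaces the fact that a curve crosses few cells of a real partition. The discs it provides depend only on $\gamma$ and $\ell$, so they serve for all partitions at once.

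\begin{lemma}\label{le:disc}
Fix $\gamma\in C$ and a prime $\ell$. The points of $A_\gamma$ at which the denominator of $t_\gamma$ is prime to $\ell$ can be divided into classes, called \emph{$\ell$-discs}, so that the following hold.

\noindent\textup{(a)} The residue of $t_\gamma$ modulo $\ell$ is constant on each disc, and at most $e$ discs have any given residue.

\noindent\textup{(b)} Let $\varphi=(\varphi_1,\ldots,\varphi_\nu)$ be polynomials of degree at most $D$ with no common zero in $A_\gamma$. For all but at most $ED$ residues, the reduction of $\varphi(p)$ is constant on each disc with that residue.
\end{lemma}

\begin{proof}
Write $t=t_\gamma$. The function field $\CC(\gamma)$ has degree at most $e$ over $\CC(t)$. Lift each marked point, once and for all, to the smooth projective model of $\gamma$. For $a\in\{0,\ldots,\ell-1\}$ put
\[
R_a=\{f_1/f_2: f_1,f_2\in\cO[t],\ f_2(a)\notin\fm\}.
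\]
This is a localization of $\cO[t]$, and hence is integrally closed in its fraction field $\CC(t)$. Let $S_a$ be its integral closure in $\CC(\gamma)$.

Suppose that $t(p)\equiv a\pmod\ell$. Every element of $R_a$ is regular at $p$, with value in $\cO$. By integrality the same holds for $S_a$. Evaluation at $p$ followed by reduction gives an $\cO$-algebra homomorphism $\chi_p:S_a\to\FF$, whose restriction to $R_a$ depends only on $a$. Put two points with residue $a$ in the same disc if they define the same homomorphism.

If there were $e+1$ distinct homomorphisms, some $f\in S_a$ would take distinct values under all of them, because $\FF$ is infinite. The characteristic polynomial of $f$ over $\CC(t)$ is monic of degree at most $e$, with coefficients in $R_a$. Its image over $\FF$ would have $e+1$ roots. This proves (a).

For (b), write $U\cdot\varphi=\sum_bU_b\varphi_b$ for $U\in\CC^\nu$. The poles of these functions on the projective model are bounded by a single effective divisor of degree at most $ED$. The poles of their norms to $\CC(t)$ are bounded by the push-forward of that divisor. Hence
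\[
\operatorname{Nm}(U\cdot\varphi)=\rho(t)\,G(t,U),
\]
where $\rho\in\CC(t)$ is nonzero and $G$ is a nonzero polynomial with $\deg_tG\le ED$. Scale $G$ so that its coefficients lie in $\cO$, but not all in $\fm$. For all but at most $ED$ residues $a$, the polynomial $G(a,\cdot)$ is nonzero modulo $\fm$.

Fix such a residue, and choose $U\in\cO^\nu$ with $G(a,U)\notin\fm$. Then $G(t,U)$ is a unit of $R_a$, and $f=U\cdot\varphi$ is a nonzero function. Let $\mathbf e_b$ be the $b$-th unit vector. The characteristic polynomial of $\psi_b=\varphi_b/f$ is
\[
\operatorname{Nm}(X-\psi_b)=\frac{G(t,XU-\mathbf e_b)}{G(t,U)}\in R_a[X],
\]
so $\psi_b\in S_a$. At a marked point $p$ with residue $a$ we have $\varphi(p)=f(p)\psi(p)$, and so $f(p)\ne0$. Moreover $\psi(p)\in\cO^\nu$ and $U\cdot\psi(p)=1$. The reduction of $\varphi(p)$ is therefore $[\chi_p(\psi_1):\cdots:\chi_p(\psi_\nu)]$, which depends only on the disc of $p$.
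\end{proof}

\paragraph{Linked points.}
Call a disc \emph{light} if it has at most $M$ points. Two distinct points of $A_\gamma$ are \emph{linked on $\gamma$} if they lie in the same light $\ell$-disc for some $\ell\in\cP$. A \emph{clique of size $h$} is a tuple $(\gamma,p_1,\ldots,p_h)$ whose points are pairwise linked on $\gamma$.

\begin{lemma}\label{le:clique}
Every curve belongs to $\gtrsim r^s$ cliques of size $s$.
\end{lemma}

\begin{proof}
For distinct $p,p'\in A_\gamma$, the numerator of $t_\gamma(p)-t_\gamma(p')$ is a nonzero integer of absolute value at most $2H^2$. So $p$ and $p'$ share an $\ell$-disc for at most $L$ primes. Summed over all $\ell\in\cP$, the squares of the sizes of the discs thus total at most $r|\cP|+r^2L\le2r^2L$. Likewise, each denominator has at most $L$ prime factors. The number of pairs $(p,\ell)$ for which $p$ lies in no light $\ell$-disc is therefore at most
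\[
2r^2L/M+rL\le3Q^2/L .
\]
Since $|\cP|\ge Q/L$, for at least half of the primes there are at most $6Q$ such points.

Let $B\subset A_\gamma$ have size at least $r/L^{4s}=LQ$. For each of these primes, at least $|B|/2$ points of $B$ lie in at most $2eQ$ light discs. By the Cauchy--Schwarz inequality, these discs contain at least
\[
\frac{|B|^2}{8eQ}-|B|\ge\frac{|B|^2}{16eQ}
\]
ordered pairs of distinct points of $B$. There are at least $Q/(2L)$ such primes, and each pair is counted at most $L$ times. So $B$ contains at least $|B|^2/L^3$ ordered linked pairs.

It follows that at least $|B|/L^4$ points of $B$ are each linked to at least $|B|/L^4$ points of $B$. We finish with the standard count of cliques in a locally dense graph~\cite{KNRS}. Start with $B=A_\gamma$, choose one such point, replace $B$ by the neighbors of that point in $B$, and repeat. For $h\le s$, there are at least $r/L^{4h}$ choices for the $h$-th point.
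\end{proof}

\paragraph{The saving from one pair.}
For a set of curves $\cD\subset C$, let $w(p)$ be the number of curves of $\cD$ on which $p$ is marked. Let $w(p,p')$ be the number on which both $p$ and $p'$ are marked. Fix a constant $\kappa\ge3(100E^2)^2$ that is large enough for Lemma~\ref{le:zero} of the appendix.

\begin{lemma}\label{le:pair}
Let $\eta=L^{-c}$, where $c>0$ depends only on $k$. Let $X$ be $\CC^3$ or an infinitely ruled surface, let $d=\dim X$, and let $\cD\subset C$ be a nonempty set of curves contained in $X$. There is a polynomial $g$ with the following properties.

\noindent\textup{(a)} Consider the triples $(\gamma,p,p')$ with $\gamma\in\cD$, $\gamma\not\subset Z(g)$, and $p,p'$ linked on $\gamma$. All but at most $\eta r^2|\cD|$ of them satisfy
\[
|\cD|\,w(p,p')\gtrsim r^{d-1}\,w(p)\,w(p').
\]
\textup{(b)} If $d=2$, all but at most $\eta r|\cD|$ flags $(\gamma,p)$ with $\gamma\in\cD$ and $\gamma\subset Z(g)$ have $w(p)=1$.

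\noindent\textup{(c)} If $d=3$, one can assign to some of the curves $\gamma\in\cD$ an infinitely ruled surface $V_\cD(\gamma)\supset\gamma$, as follows. For all but at most $\eta r|\cD|$ flags $(\gamma,p)$ with $\gamma\in\cD$, $\gamma\subset Z(g)$ and $w(p)>\kappa$, the surface $V_\cD(\gamma)$ is defined and contains at least two thirds of the curves counted by $w(p)$.
\end{lemma}

\begin{proof}
Put $D=\lfloor\eta r/(LM^2)\rfloor$, so that $D\gtrsim r$. Choose $d$ coordinates that are algebraically independent on $X$. Apply Lemma~\ref{le:part} to the $\nu\ge D^d/6$ monomials of degree at most $D$ in these coordinates, with the weights $w(p)$, whose sum is $r|\cD|$. The resulting $g$ does not vanish identically on $X$. Parts (b) and (c) hold for any such polynomial with only $O(D|\cD|)$ exceptions, by Lemma~\ref{le:zero}.

For (a) we discard three kinds of triples. First, those with $p'\in Z(g)$; there are at most $EDr|\cD|$ of them. Second, those for which $p,p'$ lie in a light $\ell$-disc whose residue is excluded by Lemma~\ref{le:disc}(b) for $\varphi^\ell$. There are at most $|\cP|\,EDeM^2|\cD|$ of these. Each of the two counts is at most $\eta r^2|\cD|/3$.

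For every other triple, $(p,p')$ belongs to the set $\Gamma$ of pairs that share a cell for some $\ell\in\cP$ and have $p'\notin Z(g)$. Lemma~\ref{le:part} gives
\[
\sum_{(p,p')\in\Gamma}w(p)w(p')\le|\cP|\,\frac{(r|\cD|)^2}{\nu}\le\frac{r^3|\cD|^2}{\nu}.
\]
A pair $(p,p')$ occurs in at most $w(p,p')$ triples. Hence at most $\eta r^2|\cD|/3$ of the remaining triples satisfy
\[
w(p,p')<\frac{\eta\nu}{3r|\cD|}\,w(p)w(p').
\]
Discard these too. Since $\eta\nu/(3r)\gtrsim r^{d-1}$, part (a) follows.
\end{proof}

\paragraph{Proof of Theorem~\ref{th:rich}.}
For a tuple $(\gamma,p_1,\ldots,p_s)$ and $S\subset[s]$, write $p_S=(p_a)_{a\in S}$. Let $C(p_S)$ be the set of curves on which all these points are marked, and put $N_S=|C(p_S)|$. Thus $N_\emptyset=N$. We abbreviate $S\cup\{a\}$ to $Sa$. Summing over all possible values of $p_S$ gives
\begin{equation}\label{eq:sum}
\sum_{p_S}|C(p_S)|=Nr^{|S|}.
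\end{equation}

\smallskip\noindent{\bf Step 1: Savings in space.}
Apply Lemma~\ref{le:pair}, with $X=\CC^3$, to every nonempty family $C(p_S)$ with $|S|\le k-2$. For a given clique, call $S$ \emph{flat} if $\gamma$ lies in the zero set of the polynomial obtained for $C(p_S)$. Call a clique of size $s$ \emph{regular} if the following hold for all $|S|\le k-2$ and all distinct $a,b\notin S$.
\begin{itemize}
\item[(R1)] If $S$ is not flat, then $N_SN_{Sab}\gtrsim r^2N_{Sa}N_{Sb}$.
\item[(R2)] If $S$ is flat and $N_{Sa}>\kappa$, then $V_{C(p_S)}(\gamma)$ is defined and contains at least two thirds of the curves of $C(p_{Sa})$.
\item[(R3)] $N_{\{a\}}\ge\eta Nr/m$.
\end{itemize}
For fixed $S,a,b$, each condition fails for at most $\eta Nr^s$ cliques. For (R1) and (R2) this follows by summing the exceptions of Lemma~\ref{le:pair} using~\eqref{eq:sum}, and allowing $r$ choices for each unused point. For (R3), note that at most $\eta Nr$ flags lie at points marked on fewer than $\eta Nr/m$ curves. By Lemma~\ref{le:clique}, we can choose $\eta=L^{-c}$ so that there are $\gtrsim Nr^s$ regular cliques.

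Fix a regular clique. Let $I\subset[s]$ be a set of size $2k$ within which flatness depends only on size. Let $j-1$ be the least size of a flat subset of $I$, and put $j=k$ if there is none. We claim that
\begin{equation}\label{eq:chain}
N\lesssim\frac{m^j}{r^{j^2}}\,N_T\qquad\text{for every $T\subset I$ with $|T|=j$.}
\end{equation}
Relabel so that $T=[j]$. Condition (R1) says that adding $a$ to a non-flat set $S$ lowers the ratio $N_S/N_{Sb}$ by a factor $\gtrsim r^2$. For $b\le j$, add the elements $1,\ldots,b-1$ in turn. Every set to which we add has size at most $j-2$, and so is not flat. Together with (R3), this gives
\[
\frac{N_{[b-1]}}{N_{[b]}}\lesssim\frac1{r^{2(b-1)}}\cdot\frac{N}{N_{\{b\}}}\lesssim\frac m{r^{2b-1}} .
\]
The product of these inequalities is~\eqref{eq:chain}.

If $j=k$, then $N_T\le\mu$. In that case, and also if some $N_T$ is at most $\kappa$, inequality~\eqref{eq:chain} bounds $N$ by the term of the theorem with $i=j$. We may thus assume that for every regular clique we have $j<k$, and $N_T>\kappa$ for all $j$-subsets $T$ of $I$.

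\smallskip\noindent{\bf Step 2: One surface for each curve.}
If $|C(p_T)|>\kappa$, at most one infinitely ruled surface contains two thirds of the curves of $C(p_T)$. Indeed, two such surfaces would share more than $(100E^2)^2$ curves, contrary to B\'ezout's theorem and Theorem~\ref{th:ruled}(a). When this surface exists, denote it by $V(p_T)$. It depends only on the points $p_T$.

For a regular clique, all $(j-1)$-subsets $S$ of $I$ are flat. By (R2), we have $V(p_{Sa})=V_{C(p_S)}(\gamma)$ for every $a\in I\setminus S$. So $V(p_T)$ is unchanged when one element of $T$ is exchanged within $I$. All $j$-subsets $T$ of $I$ therefore give the same surface, and it contains $\gamma$.

Keep the regular cliques with the most frequent value of $(I,j)$, and forget their points outside $I$. This leaves $\gtrsim Nr^{2k}$ cliques of size $2k$, whose points we index by $[2k]$. For each curve $\gamma$ that occurs, keep only the cliques with its most frequent choice of the last $k$ points. These points determine the common surface, which we call $V_\gamma$. Forgetting them as well, we obtain a set $\Omega$ of $\gtrsim Nr^k$ cliques $(\gamma,p_1,\ldots,p_k)$. For each of these cliques and every $j$-subset $T$ of $[k]$, inequality~\eqref{eq:chain} holds and $V(p_T)=V_\gamma$.

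\smallskip\noindent{\bf Step 3: Savings within a surface.}
The classes $C_V=\{\gamma:V_\gamma=V\}$ are disjoint, and each has at most $q$ members. For a clique of $\Omega$ and $S\subset[k]$, put
\[
N'_S=|C_{V_\gamma}\cap C(p_S)|.
\]
Take $\eta'=L^{-c'}$, and consider the following conditions.
\begin{itemize}
\item[(R4)] $N'_T\ge\eta'N_T$ whenever $|T|=j$.
\item[(R5)] For each $|S|\le k-2$, either $N'_{Sa}=1$ for all $a\notin S$, or $N'_SN'_{Sab}\gtrsim rN'_{Sa}N'_{Sb}$ for all distinct $a,b\notin S$.
\end{itemize}
The points $p_T$ determine $V_\gamma=V(p_T)$, and hence $N'_T$. If they violate (R4), they occur in $\Omega$ with fewer than $\eta'|C(p_T)|$ curves. By~\eqref{eq:sum}, condition (R4) fails for $O(\eta'Nr^k)$ cliques. For (R5), apply Lemma~\ref{le:pair}(a,b), with parameter $\eta'$ and $X=V$, to each nonempty family $C_V\cap C(p_S)$. For fixed $S$ these families have total size at most $Nr^{|S|}$, so again there are $O(\eta'Nr^k)$ failures. If $c'$ is large enough, some clique of $\Omega$ satisfies both conditions. Fix such a clique.

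Let $J\subset[k]$ be a smallest set with $N'_J\le\mu$, and put $i=|J|$. Such a set exists, since $N'_{[k]}\le\mu$. If $i\le j$, choose a $j$-set $T\supset J$. Then $N_T\lesssim1$ by (R4), and~\eqref{eq:chain} gives $N\lesssim m^j/r^{j^2}$.

Suppose that $i>j$. By the minimality of $J$, the second alternative in (R5) holds for all $S\subset J$ with $|S|\le i-2$. Let $y_h$ be the average of $\log N'_S$ over the $h$-subsets $S$ of $J$. Taking logarithms in (R5) and averaging, we get
\[
y_h-2y_{h+1}+y_{h+2}\ge\sigma\quad(0\le h\le i-2),\qquad\text{where }\sigma=\log r-O_k(\log L).
\]
Thus the sequence $y_h-\sigma h^2/2$ is convex. Since $y_0\le\log q$ and $y_i\le\log\mu$,
\[
y_j\le\Big(1-\frac ji\Big)\log q-\frac{j(i-j)}2\log r+O_k(\log L).
\]
Some $j$-set $T\subset J$ has $\log N'_T\le y_j$. For this set, (R4) and~\eqref{eq:chain} give
\[
N\lesssim\frac{m^j}{r^{j^2}}\cdot\frac{q^{1-j/i}}{r^{j(i-j)/2}}=\frac{q^{1-j/i}m^j}{r^{j(i+j)/2}} .
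\]
This completes the proof. \hfill$\Box$

\paragraph{Proof of Theorem~\ref{th:main}.}
The curves with fewer than $k$ points contribute at most $kn$ incidences. Divide the others into $O(\log(2m))$ classes, in each of which the number of points on a curve lies in an interval $[r,2r)$ with $r\ge k$. The size of a class is bounded both by $n$ and by Theorem~\ref{th:rich}. For $Y>0$ and $\beta\ge1$ we have
\[
r\min\{n,Y/r^\beta\}\le Y^{1/\beta}n^{1-1/\beta}.
\]
With $Y=q^{1-j/i}m^j$ and $\beta=j(i+j)/2$, the right-hand side is the $(i,j)$ term of~\eqref{eq:B}. Summing over $i$, $j$ and the classes proves the theorem. \hfill$\Box$

\section{The lower bound, and incidences with circles}

\paragraph{Proof of Theorem~\ref{th:lower}.}
We take the product of two grids of the kind used by Elekes~\cite{El} in the plane. For an integer $r\ge1$ and a real $x\ge1$, put
\[
h(x)=\min_{1\le i\le k}x^{1/i}r^{(i-1)/2}.
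\]
Consider the polynomials $\sum_{b<k}a_bt^b$ with integer coefficients $0\le a_b\le h(x)/r^b$. There are at least $\max\{1,h(x)/r^b\}$ choices for $a_b$. If $i$ attains the minimum above, the number of polynomials is therefore at least $h(x)^i/r^{i(i-1)/2}=x$. Their values at $1,\ldots,r$ are integers in $[0,kh(x)]$.

Choose a set $F$ of $q$ such polynomials with $x=q$, and a set $G$ of $\lfloor n/q\rfloor$ such polynomials with $x=n/q$. Note that $1\le|G|\le q$. Let $C$ consist of the curves $(t,f(t),g(t))$ with $(f,g)\in F\times G$, and let $P$ be the set of integer points of
\[
[1,r]\times[0,kh(q)]\times[0,kh(n/q)].
\]
Then $n/2\le|C|\le n$ and $I(P,C)\ge rn/2$. The equation of a surface of degree $\Delta$ is a nonzero polynomial in $y,z$ over $\CC(t)$. By the Schwartz--Zippel lemma, it has at most $\Delta q$ zeros in $F\times G$. Theorem~\ref{th:ruled}(a) now shows that an infinitely ruled surface contains $O(q)$ curves of $C$.

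Let $(i,j)$ index the largest term of~\eqref{eq:B}. We have
\[
|P|=O\big(r\,h(q)\,h(n/q)\big)=O\big(q^{1/i}(n/q)^{1/j}r^{(i+j)/2}\big).
\]
For a small constant $c>0$, put
\[
r=\Big\lfloor c\,\big(m\,q^{-1/i}(n/q)^{-1/j}\big)^{2/(i+j)}\Big\rfloor .
\]
If $r\ge1$, then $r\le|P|\le m$, and $rn$ is at least $n$ and at least a constant times the $(i,j)$ term. If $r=0$, then $B_k(m,n,q)=O(n)$. In that case let $F$ and $G$ consist instead of integer multiples of $t$, and let $P$ contain only the origin. This gives at least $n/2$ incidences. \hfill$\Box$

\paragraph{Proof of Corollary~\ref{co:circ}.}
Circles form a constructible family with three degrees of freedom, whose infinitely ruled surfaces are planes and spheres (see~\cite{SS}). A non-real surface of this kind contains $O(1)$ real circles, since they also lie on its conjugate. Now apply Theorem~\ref{th:main}. The six terms of $B_3$ are those listed in the corollary, in addition to $n$. \hfill$\Box$

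\section{Discussion}

For configurations of moderate height and $q\ge\sqrt n$, Theorems~\ref{th:main} and~\ref{th:lower} determine the optimal form of Theorem~\ref{th:SS}, up to logarithmic factors. The following questions are not settled here.

\smallskip\noindent{\bf (i)} We conjecture that Theorem~\ref{th:main} holds for arbitrary real points, with a factor $m^\varepsilon$ in place of the logarithms. The bound on the height enters only in Lemma~\ref{le:clique}. Without it, different primes may group the points of a curve in the same way, and too few pairs are linked.

\smallskip\noindent{\bf (ii)} For $q<\sqrt n$ we have no matching construction, even for lines.

\smallskip\noindent{\bf (iii)} Our bound is tight for polynomial curves, but a particular family may have fewer incidences. We do not expect Corollary~\ref{co:circ} to be tight.

\smallskip\noindent{\bf (iv)} Lemmas~\ref{le:part}--\ref{le:clique} and~\ref{le:pair}(a) work in every dimension. In $\R^d$ they suggest the leading term $m^k/r^{k+(d-1)k(k-1)/2}$ for the number of $r$-rich curves. To prove it one would need a higher-dimensional substitute for Lemma~\ref{le:zero}.

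\appendix
\section{On curves contained in the zero set}

We first record two consequences of known results.

\paragraph{Surfaces of bounded degree.}
Suppose that $\Delta=O(1)$ in Theorem~\ref{th:ruled}(b). The pairs $(p,\gamma)$ with $\gamma\in\cC_0$ and $p\in\gamma\subset Z$ form a constructible set of bounded complexity. Its finite fibers over points $p$ have bounded size. So if $\tau$ is large, the crowded points are exactly those with infinite fibers. They form a constructible set of bounded complexity, which is not dense in $Z$ because $Z$ is not infinitely ruled. Hence they lie on a curve of bounded degree. Declare the components of this curve exceptional. Every other curve meets it in $O(1)$ points, as required.

\paragraph{Points on many curves.}
There is a constant $\tau_0$ with the following property. Given $n$ real curves of $\cC_0$, at most $q\ge1$ on any infinitely ruled surface, the real points that lie on at least $\tau_0$ of them account for
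\begin{equation}\label{eq:many}
O(n^{3/2}+nq)
\end{equation}
incidences. For $q\ge n$ this follows from B\'ezout's theorem. Otherwise, if there are $I$ such incidences, there are at most $I/\tau_0$ such points. Substitute this for $m$ in Theorem~\ref{th:SS}. For large $\tau_0$ the linear term in $m$ is absorbed by the left-hand side, and solving for $I$ gives~\eqref{eq:many}.

\begin{lemma}\label{le:zero}
Let $X$ and $\cD$ be as in Lemma~\ref{le:pair}, and let $D\ge1$. Let $g$ be any polynomial of degree at most $D$ that does not vanish identically on $X$. If $\kappa\ge2\max\{\tau,\tau_0\}$, then parts \textup{(b)} and \textup{(c)} of that lemma hold with $O(D|\cD|)$ exceptions.
\end{lemma}

\begin{proof}
All curves and flags in this proof are those of $\cD$.

\smallskip\noindent{\bf Case 1: $X$ is a surface.}
The set $X\cap Z(g)$ contains $O(D)$ curves, and each of them meets the others in $O(D)$ points. This accounts for $O(D|\cD|)$ flags. Consider any other flag $(\gamma,p)$ with $\gamma\subset Z(g)$ and $w(p)\ge2$. It is determined by $p$, and $p$ is an intersection point of $Z(g)$ with a curve not contained in $Z(g)$. There are at most $ED|\cD|$ such points.

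\smallskip\noindent{\bf Case 2: $X=\CC^3$.}
List the irreducible components of $Z(g)$. Assign each curve $\gamma\subset Z(g)$ to the first component that contains it. If that component is infinitely ruled, let it be $V_\cD(\gamma)$. Otherwise, either $\gamma$ is exceptional for that component in the sense of Theorem~\ref{th:ruled}(b), or we call it \emph{ordinary}.

There are at most $c_1D^2$ exceptional curves. As long as some infinitely ruled surface contains more than $D$ of the remaining exceptional curves, append it to the list, let it be $V_\cD(\gamma)$ for these curves, and set them aside. This happens $O(D)$ times, so the listed surfaces have total degree $O(D)$. Let $\mathcal E$ be the set of exceptional curves left at the end.

\emph{Charge} a flag $(\gamma,p)$ in each of the following cases.
\begin{itemize}
\item[(1)] The point $p$ lies on a listed surface that does not contain $\gamma$.
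\item[(2)] The curve $\gamma$ is ordinary, and $p$ is a crowded point of its component.
\item[(3)] We have $\gamma\in\mathcal E$, and $p$ lies on at least $\tau_0$ curves of $\mathcal E$.
\end{itemize}
Rules (1) and (2) charge $O(D)$ flags on each curve. By~\eqref{eq:many}, rule (3) charges $O(|\mathcal E|^{3/2}+D|\mathcal E|)=O(D|\cD|)$ flags. The exceptions are the charged flags, together with all flags at points where more than a third of the flags are charged. There are $O(D|\cD|)$ exceptions.

Let $(\gamma,p)$ be any other flag with $\gamma\subset Z(g)$ and $w(p)>\kappa$. Let $\mathcal U$ be the set of curves with an uncharged flag at $p$. Then $\gamma\in\mathcal U$ and $|\mathcal U|\ge2w(p)/3\ge\max\{\tau,\tau_0\}$. By rule (1), the listed surfaces that contain a curve of $\mathcal U$ are exactly those that pass through $p$. In particular, all curves of $\mathcal U$ are assigned to the same component of $Z(g)$.

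If this component is infinitely ruled, then $V_\cD(\gamma)$ is defined. If it is not, then $p$ is a crowded point of it, and by rule (2) all curves of $\mathcal U$ are exceptional. They lie on the same listed surfaces, so either all of them were set aside or all belong to $\mathcal E$. Rule (3) excludes the second possibility, so again $V_\cD(\gamma)$ is defined. It is a listed surface through $p$, and therefore contains every curve of $\mathcal U$.
\end{proof}

\end{document}
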